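\documentclass[11pt]{amsart}
\usepackage[headings]{fullpage}
\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\fa}{\mathfrak a}
\newcommand{\mm}{\mathfrak m}
\newcommand{\lex}{^{\mathrm{lex}}}
\newcommand{\sat}{^{\mathrm{sat}}}
\newcommand{\hP}{\mathcal H}
\DeclareMathOperator{\HS}{HilbS}

\begin{document}

\title{Hyperplane sections and distractions of Shakin rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Caviglia and Sbarra on the Hilbert
functions, local cohomology and Betti numbers of ideals which contain a
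distraction of a Shakin ideal. The proof works over any field, by induction on
hyperplane sections. It uses no initial ideals, no polarizations and no
extension theorems for embeddings, and it does not assume the theorems of
Macaulay, Clements-Lindstr\"om, Green, Shakin or Abedelfatah.
\end{abstract}

\maketitle

\section*{Introduction}

By a theorem of Macaulay \cite{Ma}, every homogeneous ideal of a polynomial
ring $A=K[X_1,\dots,X_n]$ shares its Hilbert function with a lex-segment ideal.
Among the ideals with that Hilbert function, the lex-segment ideal has the
largest graded Betti numbers \cite{Bi,Hu,Pa}, and its quotient ring has the
largest local cohomology \cite{Sb}. Macaulay's theorem remains true modulo an
ideal $P=(X_1^{d_1},\dots,X_r^{d_r})$ with $d_1\le\dots\le d_r$, by Clements and
Lindstr\"om \cite{ClLi}, and modulo a piecewise lex-segment ideal, by Shakin
\cite{Sh}.

Eisenbud, Green and Harris \cite{EiGrHa} conjectured that no new Hilbert
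functions appear when $P$ is replaced by any regular sequence of the same
degrees. Abedelfatah \cite{Ab2} proved this for products of linear forms, that
is, for distractions of $P$. Proofs of the conjecture and of its analogue for
Betti numbers have recently been announced in characteristic zero
\cite{Op1,Op2}; we make no use of them.

Caviglia and Sbarra \cite{CaSb2} considered \emph{Shakin ideals}, the sums $\fa$
of a piecewise lex-segment ideal and an ideal $P$ as above. Their main theorem
\cite[Thm.~4.6]{CaSb2} holds over any field and says the following about an
ideal $J$ which contains a distraction $D(\fa)$.
(1) There is an ideal $L$, the sum of $\fa$ and a lex-segment ideal, with the
Hilbert function of $J$.
(2) The local cohomology of $A/J$ is bounded by that of $A/L$ and by that of
$A/D(L)$.
(3) If $P=0$, the same is true of the graded Betti numbers.
Their proof first settles the case without distraction, and then passes through
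initial ideals and auxiliary distracted rings. It rests on the extension
theorems for embeddings of Hilbert functions in \cite{CaKu1,CaKu2,CaSb1}, and on
the behaviour of local cohomology under degeneration and polarization \cite{Sb}.

In this paper we prove the whole theorem directly. We cut $J$ by a sequence of
hyperplanes, replace each section by its lex ideal, and compare the result with
$L$ by means of one observation on monomials, Lemma~\ref{compare}. With the
factors of $D(X_n^{d_n})$ as hyperplanes, and after a compression in two
variables, this gives (1). With generic hyperplanes it gives a restriction
theorem, from which (3) follows in a few lines. Part (2) is deduced from (1) and
a single hyperplane section. The ideal $J$ is never deformed, so Betti numbers
and local cohomology need not be followed through any intermediate ideal of $A$.
Apart from textbook homological algebra, we quote only the fact that
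distractions preserve the Betti numbers of monomial ideals \cite{BiCoRo}.

Several of the ideas are borrowed. The greedy ordering of linear factors in
Theorem~\ref{hilb} is due to Abedelfatah \cite{Ab2}, and is also used in
\cite{CaSb2}. Compression goes back to \cite{Ma,ClLi}; see
\cite{Ab1,Me,MePe} for later treatments. Lemma~\ref{compare} is a case of the
restriction theorem of Caviglia and Kummini \cite[Thm.~2.1]{CaKu2}, proved here
directly. The exchange of two generic forms in Proposition~\ref{green} is
Green's \cite{Gr}. Betti numbers were bounded by way of Green's theorem in
\cite{ChGaPe}, and our estimate adapts that of \cite[Thm.~3.1]{CaKu2} to ideals
which are not stable. The partial sums in Theorem~\ref{coh} come from
\cite{CaSb1}, and the filtration in Lemma~\ref{invariance} is the usual one for
ideals of Borel type \cite{HePoVl}. The Betti inequality for $P\ne0$ without
distraction, \cite[Thm.~3.4(3)]{CaSb2} and \cite{JaSo}, is a separate result
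which we do not consider.

\section{Segments and distractions}

Let $K$ be any field, $A=K[X_1,\dots,X_n]$ and $A_{(i)}=K[X_1,\dots,X_i]$. We
write $z=X_n$ and $\bar A=A_{(n-1)}$, and we denote by $\mm$ and $\bar\mm$ the
graded maximal ideals of $A$ and $\bar A$. Ideals are homogeneous, and $|V|$
stands for $\dim_KV$. Monomials of equal degree are ordered lexicographically,
with $X_1>\dots>X_n$.

\begin{definition}
A \emph{Shakin ideal} is an ideal $\fa=L_{(1)}A+\dots+L_{(n)}A+P$, where
$L_{(i)}$ is a lex-segment ideal of $A_{(i)}$ and
$P=(X_1^{d_1},\dots,X_r^{d_r})$, with $0\le r\le n$ and $d_1\le\dots\le d_r$.
We count the unit ideal as a Shakin ideal.

A \emph{distraction} is a matrix $(l_{ij})_{1\le i\le n,\,j\ge1}$ of linear
forms, with eventually constant rows, such that every choice of one entry from
each row is a basis of $A_1$. It defines a $K$-linear map $D\colon A\to A$ by
$D(X_1^{a_1}\cdots X_n^{a_n})=\prod_i\prod_{j\le a_i}l_{ij}$. The
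\emph{trivial} distraction has $l_{ij}=X_i$.
\end{definition}

\begin{remark}[cf.\ \cite{BiCoRo}]\label{distr}
If $u=X_1^{a_1}\cdots X_n^{a_n}$, then $D(X_iu)=l_{i,a_i+1}D(u)$, whence
$D(A_1u)=A_1D(u)$. Thus, for a monomial ideal $I$, the space $D(I)$ is the ideal
generated by the images of the monomial generators of $I$. In particular
$D(A)=A$. So $D$ is bijective in each degree, and $D(I)$ has the Hilbert
function of $I$.
\end{remark}

From now on $\fa$ is a Shakin ideal, $D$ is a distraction, and $J$ is an ideal
containing $D(\fa)$. A \emph{segment} of $A_d$ is a subspace $\fa_d+U$, where
$U$ is spanned by an initial set of monomials of degree $d$. The segments of
$A_d$ form a chain, with one member of each dimension from $|\fa_d|$ to $|A_d|$.
Hence we may define
\[
J\lex=\bigoplus_{d}\ \big(\text{the segment of $A_d$ of dimension $|J_d|$}\big).
\]
For $V\subseteq A_d$ we put $V^+=A_1V+\fa_{d+1}$. If $U$ is spanned by an initial
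set of monomials, so is $A_1U$. It follows that $W^+$ is a segment when $W$ is.
It also follows that an ideal whose components are segments is the sum of $\fa$
and a lex-segment ideal, and is therefore a Shakin ideal.

\begin{remark}\label{drop}
Omitting $L_{(n)}$ from $\fa$ only adds members at the bottom of each chain of
segments, so it does not change $J\lex$. When $n\ge1$ we may thus assume that
\begin{equation}\label{shape}
\fa=\bar\fa A+(z^e),
\end{equation}
where $\bar\fa$ is a Shakin ideal of $\bar A$. Here $e=d_n$ if $r=n$; otherwise
$e=\infty$ and $z^e=0$. Segments of $\bar A$ are taken with respect to $\bar\fa$.
\end{remark}

Assume \eqref{shape}. A subspace $V\subseteq A$ spanned by monomials decomposes
as $\bigoplus_{h\ge0}V_{[h]}z^h$, and we call the $V_{[h]}\subseteq\bar A$ its
\emph{slices}. Following \cite{CaKu1}, we say that $V$ is \emph{stable} if
$\bar A_1V_{[h+1]}\subseteq V_{[h]}$ whenever $h+1<e$. A segment $\fa_d+U$ is
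stable, since $\fa_d$ and $U$ are, and its slices are segments.

\begin{remark}\label{colon}
Let $e=\infty$, and let $L$ be an ideal whose components are segments. Then
$L:z=L:\mm$ by stability, and the components of $L:z$ are again segments.
Iterating, we find that the saturation of $L$ is $L\sat=L:z^\infty=NA$, where
$N=\bigcup_hL_{[h]}$ is an ideal of $\bar A$ whose components are segments. In
particular, the saturation of any Shakin ideal of $A$ is extended from a Shakin
ideal of $\bar A$; when $r=n$ it is the unit ideal.
\end{remark}

The following lemma is the combinatorial core of the paper.

\begin{lemma}\label{compare}
Assume \eqref{shape}. Let $V$ be a stable subspace with
$\fa_d\subseteq V\subseteq A_d$ whose slices are segments, and let $W$ be the
segment of $A_d$ with $|W|=|V|$. Then $W_{[0]}\subseteq V_{[0]}$ and, if
$e<\infty$, also $V_{[e-1]}\subseteq W_{[e-1]}$.
\end{lemma}

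\begin{proof}
We claim that, for $h<k$, there are no monomials
$w\in W_{[h]}\setminus V_{[h]}$ and $v\in V_{[k]}\setminus W_{[k]}$. Suppose
there are. Since $wz^h\in W\setminus\fa$ and $vz^k\notin W$, we have
$wz^h>vz^k$, as well as $k<e$ and $v\notin\bar\fa$. Write both monomials as
words, with the variables in order of increasing index, and keep the first $d-k$
letters. This gives a divisor $w'$ of $w$ with $w'\ge v$. As $V_{[k]}$ is a
segment, $w'\in V_{[k]}$. Stability now gives $w\in V_{[h]}$, a contradiction.

Corresponding slices of $V$ and $W$ are comparable, and they are equal for
$h\ge e$. By the claim, $V_{[0]}\subsetneq W_{[0]}$ would force $V\subsetneq W$,
and $W_{[e-1]}\subsetneq V_{[e-1]}$ would force $W\subsetneq V$. Both are
impossible.
\end{proof}

\section{Hilbert functions and hyperplane sections}

Assume \eqref{shape}. We call a linear form $y$ \emph{admissible} if it completes
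every choice of entries, one from each of the first $n-1$ rows of $D$, to a basis
of $A_1$. The entries of the last row are admissible. We identify $A/(y)$ with
$\bar A$, by eliminating $z$ if it occurs in $y$ and by any graded isomorphism
otherwise, and we denote by $J|_y$ the image of $J$. Then
\begin{equation}\label{cut}
|J_d|=|(J|_y)_d|+|(J:y)_{d-1}|.
\end{equation}
If $y$ is admissible, the first $n-1$ rows of $D$ map to a distraction $\bar D$
of $\bar A$, and $J|_y\supseteq\bar D(\bar\fa)$. So $(J|_y)\lex$ is defined.
Given admissible forms $y_0,y_1,\dots$, we set
\begin{equation}\label{G}
J^{(h)}=J:y_0\cdots y_{h-1}\qquad\text{and}\qquad
G=\bigoplus_{h\ge0}\big(J^{(h)}|_{y_h}\big)\lex z^h .
\end{equation}
By repeated use of \eqref{cut}, $|G_d|=|J_d|$ for all $d$.

The ordering of the $d_i$ is needed only for the next lemma. The \emph{weight}
of a monomial subspace of $A_d$ is the sum of the exponents of $z$ in its
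monomials.

\begin{lemma}\label{compress}
Assume \eqref{shape} with $r=n$, and let $I\supseteq\fa$ be a monomial ideal. If
$I_d$ is not stable, there is a monomial ideal $I^*\supseteq\fa$, with the
Hilbert function of $I$, such that $I^*_d$ has smaller weight than $I_d$.
\end{lemma}

\begin{proof}
Choose a variable $x=X_i$, $i<n$, for which stability fails, and note that
$x^e\in\fa$. For a monomial ideal $Q\supseteq(x^e,z^e)$ of $K[x,z]$, let
$S_k=\{s<e : x^{k-s}z^s\in Q\}$. Let $Q^*\supseteq(z^e)$ be the monomial subspace
obtained by replacing each $S_k$ with $\{0,\dots,|S_k|-1\}$.

To see that $Q^*$ is an ideal, we must check that $|S_{k+1}|>|S_k|$ whenever
$0<|S_k|<e$. The set $S_{k+1}$ contains $S_k$ and $(S_k+1)\setminus\{e\}$. So, if
$S_{k+1}=S_k\ne\emptyset$, then $S_k=\{s,\dots,e-1\}$ for some $s$. This forces
$k+1\ge e$, hence $x^{k+1}\in Q$, hence $s=0$ and $|S_k|=e$.

Now write $I=\bigoplus_m mI_m$, where $m$ runs over the monomials in the other
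$n-2$ variables and $I_m\subseteq K[x,z]$, and put $I^*=\bigoplus_m mI_m^*$.
Since $Q\mapsto Q^*$ preserves inclusions, $I^*$ is an ideal. It contains $\fa$,
because each $\fa_m$ has the form $(x^a,z^e)$ and so equals $\fa_m^*$. The
Hilbert function is unchanged, and by the choice of $x$ the weight drops in
degree $d$.
\end{proof}

\begin{theorem}\label{hilb}
$J\lex$ is an ideal.
\end{theorem}

\begin{proof}
We use induction on $n$, for all $\fa$, $D$ and $J$; the case $n=0$ is clear. Fix
$d$ and let $W=(J\lex)_d$. Since $W^+$ is a segment, it suffices to prove that
$|W^+|\le|J_{d+1}|$. For $c\gg0$ we may add $X_{r+1}^c,\dots,X_n^c$ to $\fa$, and
their distractions to $J$, without affecting degrees $d$ and $d+1$. So we assume
$r=n$ and \eqref{shape}.

(a) \emph{There is a monomial ideal $I\supseteq\fa$ with $|I_d|=|J_d|$ and
$|I_{d+1}|\le|J_{d+1}|$.} Arrange the linear factors $l_{n1},\dots,l_{ne}$ of
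$D(z^e)$ as $y_0,\dots,y_{e-1}$, choosing $y_h$ among the factors not yet used so
as to minimize $|(J^{(h)}|_{y_h})_{d-h}|$. Put $y_h=l_{n1}$ for $h\ge e$, and form
$G$ as in \eqref{G}. By induction the slices of $G$ are ideals. For $h\ge e$ we
have $J^{(h)}=A$, so $G_{[h]}=\bar A$; hence $G\supseteq\fa$. For $h+1<e$,
\[
|(J^{(h)}|_{y_h})_{d-h}|\le|(J^{(h)}|_{y_{h+1}})_{d-h}|
\le|(J^{(h+1)}|_{y_{h+1}})_{d-h}|.
\]
Therefore $(G_{[h]})_{d-h}\subseteq(G_{[h+1]})_{d-h}$ for all $h$, that is,
$zG_d\subseteq G_{d+1}$. Thus $G_d^+\subseteq G_{d+1}$, and $I=\fa+(G_d)$ is as
required.

(b) Among the ideals as in (a), choose one for which $V=I_d$ has the least
weight. Its slices form an increasing chain of ideals containing $\bar\fa$. By
induction, so do the $(I_{[h]})\lex$. Substituting these for the $I_{[h]}$
changes neither the Hilbert function nor the weight, so we may assume that the
slices of $V$ are segments. By Lemma~\ref{compress}, $V$ is stable.

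(c) By stability, $(V^+)_{[h]}=V_{[h-1]}$ for $0<h<e$. Summing over all slices,
\[
|V^+|=\big|\bar A_1V_{[0]}+\bar\fa_{d+1}\big|+|V|-|V_{[e-1]}|+|\bar A_{d+1-e}|.
\]
The same formula holds for $W$. Lemma~\ref{compare} now gives
$|W^+|\le|V^+|\le|I_{d+1}|\le|J_{d+1}|$.
\end{proof}

\section{Betti numbers and local cohomology}

Hilbert functions, Betti numbers and dimensions of local cohomology are not
affected by field extensions. In this section we therefore assume that $K$ has
infinite transcendence degree over its prime field.

Let $K_0$ be a finitely generated subfield over which $J$ and $D$ are defined. A
linear form is \emph{generic} if its coefficients are algebraically independent
over such a $K_0$. A generic form $y$ is admissible. The Hilbert function of
$J|_y$ is the same for all $y$ generic over $K_0$, since it is given by ranks of
matrices whose entries are polynomials over $K_0$ in the coefficients of $y$.

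\begin{proposition}\label{green}
Assume \eqref{shape} and $P=0$. Let $L=J\lex$, and let $y$ be generic. Then
\[
\text{\rm(i)}\ \ L_{[0]}\subseteq(J|_y)\lex,\qquad\qquad
\text{\rm(ii)}\ \ \mm\,(J:y)\lex\subseteq L.
\]
\end{proposition}

\begin{proof}
We use induction on $n\ge1$. By Remark~\ref{drop}, once (ii) is proved it holds
for all Shakin ideals of $A$ with $P=0$.

Take $y_0=y,y_1,y_2,\dots$ with all their coefficients algebraically independent
over $K_0$, and form $G$ as in \eqref{G}. We claim that $G$ is stable. This is
trivial for $n=1$, so let $n>1$. Fix $h$, and put $I=J^{(h)}|_{y_{h+1}}$. The
forms $y_h$ and $y_{h+1}$ are both generic for $J^{(h)}$, so $G_{[h]}=I\lex$. Let
$\bar y$ be the image of $y_h$ in $A/(y_{h+1})=\bar A$. It is generic for $I$ and
$\bar D$, since these are defined over the field generated by $K_0$ and the
coefficients of the $y_k$ with $k\neq h$. Moreover
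\[
J^{(h+1)}|_{y_{h+1}}=(J^{(h)}:y_h)|_{y_{h+1}}\subseteq I:\bar y.
\]
By (ii) in $n-1$ variables,
$\bar\mm\,G_{[h+1]}\subseteq\bar\mm\,(I:\bar y)\lex\subseteq I\lex=G_{[h]}$, as
claimed.

Lemma~\ref{compare}, applied to $G_d$ and $L_d$ for each $d$, gives (i). By (i)
and \eqref{cut} we have $|(J:y)_d|\le|(L:z)_d|$ for all $d$. By
Remark~\ref{colon}, this means that $(J:y)\lex\subseteq L:z=L:\mm$, which is (ii).
\end{proof}

\begin{theorem}\label{betti}
If $P=0$, then $\beta^A_{ij}(J)\le\beta^A_{ij}(J\lex)$ for all $i,j$.
\end{theorem}

\begin{proof}
We use induction on $n$, the case $n=0$ being clear, and we assume \eqref{shape}.
For a finitely generated graded $\bar A$-module $E$, let
$B(E)=\sum\beta_{ij}^{\bar A}(E)s^it^j$, and let $\HS(E)$ be its Hilbert series
in $t$. Series are compared coefficientwise. The series $B$ is subadditive on
short exact sequences. With $\kappa=(1+st)^{n-1}$, the Koszul complex gives
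$B(E)\le\kappa\HS(E)$, with equality if $\bar\mm E=0$.

Let $y$ be generic, $L=J\lex$, $M=(J|_y)\lex$ and $T=(1-t)\HS(J)$. The Betti
numbers of $J$ and $L$ over $A$ are those of $J/yJ$ and $L/zL$ over $\bar A$, and
both these modules have Hilbert series $T$. Now
\begin{align*}
B(J/yJ)&\le B(J|_y)+\kappa\,\big(T-\HS(M)\big)
   &&\text{as $J/yJ$ maps onto $J|_y$,}\\
&\le B(M)+\kappa\,\big(T-\HS(M)\big)&&\text{by induction,}\\
&\le B(L_{[0]})+\kappa\,\big(T-\HS(L_{[0]})\big)
   &&\text{as $L_{[0]}\subseteq M$, by Proposition~\ref{green}.}
\end{align*}
The last expression equals $B(L/zL)$. Indeed,
$L/zL=L_{[0]}\oplus\bigoplus_{h\ge1}(L_{[h]}/L_{[h-1]})z^h$, and by stability
$\bar\mm$ kills every summand but the first.
\end{proof}

We turn to local cohomology, and write $h^i(E)_j=|H^i_\mm(E)_j|$.

\begin{theorem}\label{coh}
$h^i(A/J)_j\le h^i(A/J\lex)_j$ for all $i,j$.
\end{theorem}

\begin{proof}
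We use induction on $n$, the case $n=0$ being clear, and we assume \eqref{shape}.
Let $L=J\lex$. The ideals $(J\sat)\lex$ and $L$ agree in large degrees, so
$(J\sat)\lex\subseteq L\sat$. Hence $|(J\sat)_j|\le|(L\sat)_j|$, which is the case
$i=0$.

Let $i\ge1$. Then $H^i_\mm(A/J)$ and $H^i_\mm(A/L)$ depend only on the large
degrees of $J$ and $L$, so we may assume that $J$ is saturated. We may also
assume $e=\infty$, since otherwise $A/J$ has finite length. Choose an admissible
$y$ with $J:y=J$; this only requires avoiding finitely many proper subspaces of
$A_1$. Let $M=(J|_y)\lex$. The exact sequences
\[
H^{i-1}_{\bar\mm}(\bar A/J|_y)_{j+1}\longrightarrow H^i_\mm(A/J)_j
\xrightarrow{\ y\ }H^i_\mm(A/J)_{j+1},
\]
whose terms vanish for $j\gg0$, and the inductive hypothesis give
\[
h^i(A/J)_j\le\sum_{k>j}h^{i-1}(\bar A/J|_y)_k\le\sum_{k>j}h^{i-1}(\bar A/M)_k.
\]
Write $L\sat=NA$ as in Remark~\ref{colon}. By the K\"unneth formula,
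$H^i_\mm(A/NA)=H^{i-1}_{\bar\mm}(\bar A/N)\otimes_Kz^{-1}K[z^{-1}]$, so that
\[
h^i(A/L)_j=\sum_{k>j}h^{i-1}(\bar A/N)_k.
\]
It remains to compare $M$ with $N$. By \eqref{cut},
\[
\sum_{k\le j}|M_k|=|J_j|=|L_j|\le|(NA)_j|=\sum_{k\le j}|N_k|,
\]
with equality for $j\gg0$. The components of $M$ and $N$ are segments, so they
coincide in large degrees. For $i\ge2$ it follows that $\bar A/M$ and $\bar A/N$
have the same $H^{i-1}_{\bar\mm}$, and we are done. For $i=1$, since
$M\sat=N\sat$,
\[
\sum_{k>j}\big(h^0(\bar A/N)_k-h^0(\bar A/M)_k\big)
=\sum_{k>j}\big(|M_k|-|N_k|\big)=\sum_{k\le j}\big(|N_k|-|M_k|\big)\ge0.\qedhere
\]
\end{proof}

\begin{lemma}\label{invariance}
Let $N$ be a Shakin ideal of $A_{(k)}$, where $0\le k\le n$. Then
$h^i(A/D(NA))_j$ does not depend on $D$, and it vanishes for $i<n-k$.
\end{lemma}

\begin{proof}
We use induction on $k$. If $k=0$, then $NA$ is $0$ or $A$. Let $k>0$. By
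Remark~\ref{colon}, the saturation of $N$ in $A_{(k)}$ is $N'A_{(k)}$ for a Shakin
ideal $N'$ of $A_{(k-1)}$. Adjoin to $N$ the finitely many monomials of
$N\sat\setminus N$, one at a time, in order of decreasing degree. Each step
passes from an ideal $I$ to $I+(u)$, where $u\notin I$ and
$X_1u,\dots,X_ku\in I$. By Remark~\ref{distr}, the module $D(IA+uA)/D(IA)$ is
generated by $D(u)$, is killed by $k$ independent linear forms, and has Hilbert
series $t^{\deg u}/(1-t)^{n-k}$. So it is a polynomial ring in $n-k$ variables,
shifted by $\deg u$.

Hence $E=D(N'A)/D(NA)$ has local cohomology only for $i=n-k$, and the Hilbert
function of this cohomology does not depend on $D$. By induction, $A/D(N'A)$ has
none for $i\le n-k$. The long exact sequence therefore gives
$h^i(A/D(NA))_j=h^i(E)_j+h^i(A/D(N'A))_j$, and both assertions follow.
\end{proof}

\section{Embeddings and distractions of Shakin rings}

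We now state the main theorem in the language of \cite{CaKu1,CaSb2}; the field
$K$ is again arbitrary. For a graded quotient $R$ of $A$, let $\hP_R$ be the set
of Hilbert functions of ideals of $R$, ordered pointwise. An \emph{embedding} of
$R$ is an order-preserving map $\epsilon$ which assigns to each $H\in\hP_R$ an
ideal of $R$ with Hilbert function $H$. It is the \emph{lex-embedding} if these
ideals are the images of the lex-segment ideals of $A$.

If $\hP_S\subseteq\hP_R$ and $I$ is an ideal of $S$, we write $\epsilon(I)$ for
the value of $\epsilon$ at the Hilbert function of $I$. The triple
$(S,R,\epsilon)$ is \emph{cohomology extremal} if
$h^i(S/I)_j\le h^i(R/\epsilon(I))_j$ for all $I,i,j$, and \emph{Betti extremal}
if $\beta^A_{ij}(S/I)\le\beta^A_{ij}(R/\epsilon(I))$ for all $I,i,j$. The pair
$(R,\epsilon)$ stands for $(R,R,\epsilon)$.

\begin{theorem}[Caviglia-Sbarra]\label{main}
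Let $\fa$ be a Shakin ideal, $D$ a distraction, $R=A/\fa$ and $S=A/D(\fa)$.
\begin{enumerate}
\item[(1)] $R$ has the lex-embedding $\epsilon$, and $\hP_S=\hP_R$. Moreover $S$
has an embedding $\epsilon_D$, given by $\epsilon_D(H)=D(L)/D(\fa)$ when
$\epsilon(H)=L/\fa$.
\item[(2)] $(S,R,\epsilon)$ and $(S,\epsilon_D)$ are cohomology extremal.
\item[(3)] If $P=0$, then $(S,R,\epsilon)$ and $(S,\epsilon_D)$ are Betti extremal.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $H$ be the Hilbert function of an ideal $J/\fa$ of $R$, or of an ideal
$J/D(\fa)$ of $S$. By Theorem~\ref{hilb}, applied to the trivial distraction or
to $D$, the space $L=J\lex$ is an ideal. It is the sum of $\fa$ and a lex-segment
ideal, it depends only on $H$, and it increases with $H$. By Remark~\ref{distr},
both $L/\fa$ and $D(L)/D(\fa)$ have Hilbert function $H$. This proves (1).

Now let $J\supseteq D(\fa)$ and $L=J\lex$. Since $L$ is a Shakin ideal,
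Theorem~\ref{coh} and Lemma~\ref{invariance} with $k=n$ give
\[
h^i(A/J)_j\le h^i(A/L)_j=h^i(A/D(L))_j,
\]
which is (2). Finally, a monomial ideal and any of its distractions have the same
graded Betti numbers \cite[Cor.~2.20]{BiCoRo}. If $P=0$, Theorem~\ref{betti}
therefore gives
\[
\beta^A_{ij}(A/J)\le\beta^A_{ij}(A/L)=\beta^A_{ij}(A/D(L)),
\]
which is (3).
\end{proof}

\end{document}
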